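\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\find}{f_{\rm ind}}
\newcommand{\fcol}{f_{\rm col}}

\begin{document}
\title{Nearly optimal semi-device-independent security of one-way quantum key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paw{\l}owski and Brunner proposed a quantum key distribution protocol whose devices are uncharacterized, except that the source emits qubits. Their analysis covers individual attacks and requires Bob's success probability $P_B$ to exceed $0.8415$. Here we determine exactly how much an individual attack can learn. The threshold is $0.7971$, or $0.7859$ if Alice adds noise to her key. Against collective attacks and sequential coherent attacks we prove security from $0.8023$ and $0.7899$ respectively. The last value corresponds to a visibility of $0.82$, below the best reported value of $0.84$. For a variant with a third measurement we obtain the tight von Neumann entropy bound, which Woodhead and Pironio left open. A further variant tolerates a visibility of $0.83$ when the qubit assumption is weakened to a bound on information leakage. All proofs are analytic.
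\end{abstract}
\maketitle

A security proof for quantum key distribution (QKD) is only as reliable as its model of the devices \cite{review}. Device-independent (DI) QKD removes most of that model by testing a Bell inequality \cite{DI}, but it needs entanglement. In a one-way (prepare and measure) scheme something must be assumed about the source, which could otherwise broadcast Alice's input. Paw{\l}owski and Brunner \cite{PB} proposed to assume only its dimension. In their semi-DI protocol Alice encodes two bits in a qubit and Bob tries to read one of them. His success probability $P_B$ is a dimension witness \cite{gallego}, bounded by $3/4$ for a classical bit. The optimal qubit code, seen with visibility $v$, gives $P_B=1/2+v/(2\sqrt2)$.

The security condition of Ref.~\cite{PB}, for individual attacks, is $P_B>0.8415$, or $v>0.966$. Raj \emph{et al.} lowered it to $v>0.943$ \cite{raj}. Later progress came from giving Bob additional measurements for the key. Woodhead and Pironio \cite{WP} proved a tight min-entropy bound, which then yields a key against collective attacks for $v\gtrsim0.895$. They left open the corresponding bound on the von Neumann entropy, which was known when Bob's system is also a qubit \cite{thesis}. Recently Chaturvedi \emph{et al.} \cite{chaturvedi} and Mishra \emph{et al.} \cite{mishra} bounded this entropy numerically, under a limit on the information leaving the source that every qubit source obeys. The best protocols of Ref.~\cite{mishra} reach $v=0.84$. To our knowledge this is the lowest threshold established for a qubit source. (Ref.~\cite{chaturvedi} also finds much lower thresholds when the assumed source bound is tightened as the source gets noisier. A dimension bound does not imply such an assumption.)

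Here we show that the original two-measurement protocol does better than all of these. We find Eve's maximal information under individual attacks exactly. For collective attacks, and for coherent attacks on signals sent one at a time, we obtain thresholds within $0.006$ in $P_B$ of an explicit attack. With noisy preprocessing the protocol is secure at $v=0.82$. We also solve the problem left open in Ref.~\cite{WP}, and we reach $v=0.83$ under the weaker assumption of Ref.~\cite{mishra}. Bounds of similar strength are known in DI QKD \cite{DI,twobasis}. They rely on Alice's two bases having the same average state, which cannot be assumed of an uncharacterized source.

We first fix the scenario. We then describe a simple attack and derive a geometric constraint from the dimension witness. Next we relate Eve's knowledge to a Fisher information. Together these tools give the security proof. The two variants of the protocol are treated last.

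\section{Preliminaries}

In each round Alice draws uniform bits $a_0,a_1$ and her box emits a qubit state $\rho_{a_0a_1}$. Eve applies a channel to it, keeps one output and forwards the other. Bob draws a uniform bit $y$, and his box returns a guess $b$ for $a_y$. The states, the channel and the measurements are unknown, and the outputs of the channel have arbitrary finite dimension. All of them may depend on a variable $\lambda$, independent of the inputs, which we include in Eve's system $E$. As in Ref.~\cite{PB}, the source is not entangled with anything outside it, and the boxes leak nothing else.

Alice and Bob estimate $P_B=P(b=a_y)$. The witness of Ref.~\cite{PB} is $S=8P_B-4$, and we measure its violation by
\be
\epsilon=S/2-1=4P_B-3 .
\ee
The honest devices give $\epsilon=\sqrt2v-1$.

Bob then announces $y$. Alice's key bit $A$ is $a_y$, which she flips privately with probability $(1-\eta)/2$, where $0<\eta\le1$. This is noisy preprocessing \cite{KGR}, and $\eta=1$ is the protocol of Ref.~\cite{PB}. In a collective attack Eve acts identically and independently in each round and stores her systems. In an individual attack she also measures each system separately, and we let her do so after learning $y$. In both cases, error correction from Alice to Bob and privacy amplification achieve the asymptotic rate \cite{CK}
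\be\label{rate}
r=I(A:b|y)-I(A:E|y).
\ee

With $h$ the binary entropy, we shall use the functions
\begin{align}
g(x)&=1-h\Big(\frac{1+x}{2}\Big)=\frac1{\ln2}\sum_{n\ge1}\frac{x^{2n}}{2n(2n-1)},\label{g}\\
\psi(t)&=1-(1-t)\frac{\operatorname{artanh}\sqrt t}{\sqrt t}=\sum_{n\ge1}\frac{2t^n}{4n^2-1}.
\end{align}
Both are convex and increase from 0 to 1 on $[0,1]$. The series shows that
\be\label{scale}
g(\eta x)\le x^2g(\eta)\qquad(|x|\le1),
\ee
and the ratio of the two sides tends to 1 as $\eta\to0$. By Fano's inequality, $I(A:b|y)\ge g(\eta(2P_B-1))$.

Our bounds are expressed through
\be\label{f}
\find(\epsilon)=(1+\sqrt2)\,\epsilon,\quad
\fcol(\epsilon)=\psi(3\epsilon-\sqrt2\epsilon^2)
\ee
for $0\le\epsilon\le\sqrt2-1$. Both are set to zero for $\epsilon<0$, and both are nondecreasing and convex. To check convexity of $\fcol$, put $t=3\epsilon-\sqrt2\epsilon^2$. Then $\fcol''=(9-4\sqrt2\,t)\psi''(t)-2\sqrt2\,\psi'(t)$, in which $t^{n-1}$ has the coefficient
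\be
\frac{2n}{2n+1}\Big[\frac{9(n+1)}{2n+3}-2\sqrt2\Big]>0 .
\ee

\section{Dimension witnesses}

\emph{A violation is not enough.} We begin with an attack, of the convex-combination type used in Ref.~\cite{AGM}. With probability $p=\find(\epsilon)$ the boxes run the optimal qubit code and Eve does nothing. Otherwise $\lambda$ selects a uniform bit $j$, and the source sends $a_j$ as a classical bit, which Eve copies. Bob's box outputs this bit if $y=j$, and a random bit if not. The statistics are exactly those of the honest devices with violation $\epsilon$. Eve knows $a_y$ with probability $(1-p)/2$ and otherwise knows nothing about it. Hence
\be\label{attack}
r=g\big(\eta(2P_B-1)\big)-\tfrac12\,g(\eta)\,[1-\find(\epsilon)].
\ee
By \eqref{scale}, no $\eta$ makes this positive when $2(2P_B-1)^2\le1-\find(\epsilon)$, that is, when
\be\label{pstar}
P_B\le P_*=\frac{1-\sqrt2+\sqrt{7+4\sqrt2}}{4}\approx0.7859 .
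\ee
In this attack Eve guesses $a_y$ with probability $P_E\le3/4$. The criterion $P_B>P_E$ used in Ref.~\cite{PB} therefore does not by itself imply $r>0$, as was noted in a related setting in Ref.~\cite{HG}. We shall bound Eve's information directly.

\emph{What a violation implies.} Fix $\lambda$ and write the Bloch vector of $\rho_{a_0a_1}$ as
\be
\vm+(-1)^{a_0}\vu_0+(-1)^{a_1}\vu_1+(-1)^{a_0+a_1}\mathbf w .
\ee
Lengths are written $m=|\vm|$, and so on. Taking differences of the four vectors, and averaging their squared lengths, gives
\be\label{source}
|\vu_0\pm\vu_1|\le1,\qquad u_0^2+u_1^2\le1-m^2 .
\ee
Eve's channel followed by Bob's measurement $y$ is a measurement $\{N_{b|y}\}$ on the qubit. Let $\vn_y\cdot\sg$ be the traceless part of $N_{0|y}-N_{1|y}$, so that $n_y\le1$. Then
\be
\Sigma:=1+\epsilon=\vu_0\cdot\vn_0+\vu_1\cdot\vn_1\le\sqrt2 .
\ee
A violation forces Bob's measurements to be partly transverse to the bit that he is not reading. More precisely, for $\epsilon>0$,
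\be\label{geo}
|\vu_0\times\vn_1|^2+|\vu_1\times\vn_0|^2\ge3\epsilon-\sqrt2\,\epsilon^2 .
\ee

\emph{Proof.} Since $\Sigma>1$, neither $\vu_y$ vanishes. Add to $\vn_y$ a multiple of $\vu_{1-y}$ that makes it a unit vector, choosing the sign so that $\Sigma$ does not decrease. The left side of \eqref{geo} is unchanged and the right side does not decrease. We may thus take $\vn_y=\cos\theta\,\ve+(-1)^y\sin\theta\,\ve'$ with $\ve,\ve'$ orthonormal.

Put $\alpha=(\vu_0+\vu_1)\cdot\ve$ and $\beta=(\vu_0-\vu_1)\cdot\ve'$, both in $[-1,1]$. Then $\Sigma=\alpha\cos\theta+\beta\sin\theta$. The unit vector $\vn_y^\perp=\sin\theta\,\ve-(-1)^y\cos\theta\,\ve'$ is orthogonal to $\vn_y$. So the left side of \eqref{geo} is at least $X^2/2$, where
\be
X=\vu_0\cdot\vn_1^\perp+\vu_1\cdot\vn_0^\perp=\alpha\sin\theta+\beta\cos\theta .
\ee
Now $\Sigma\pm X=(\alpha\pm\beta)(\cos\theta\pm\sin\theta)$. Since $\sum_\pm|\alpha\pm\beta|\le2$ and $\sum_\pm(\cos\theta\pm\sin\theta)^2=2$, H\"older's inequality gives
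\be\label{astroid}
|\Sigma+X|^{2/3}+|\Sigma-X|^{2/3}\le2 .
\ee
Write $\Sigma=3c-2c^3$ with $c\in[1/\sqrt2,1]$, and let $s=\sqrt{1-c^2}$ and $X_*=3s-2s^3$. Then $\Sigma\pm X_*=(c\pm s)^3$, so $X_*\le\Sigma$ and $X_*$ saturates \eqref{astroid}. The left side of \eqref{astroid} is strictly decreasing in $|X|$ on $[0,\Sigma]$. Hence $|X|\ge X_*$.

It remains to bound $Y(\epsilon)=X_*^2/2$. From $dX_*/d\Sigma=c/s$ we get $Y'=c+2c^3=4c-\Sigma$. The function $c(\Sigma)$ is concave, being the inverse of a decreasing concave function. So $Y'$ is concave, and therefore so is $Y(\epsilon)/\epsilon=\int_0^1Y'(t\epsilon)\,dt$. This ratio equals $3$ at $\epsilon=0$ and $1+\sqrt2$ at $\epsilon=\sqrt2-1$. It thus lies above the chord $3-\sqrt2\epsilon$, which proves \eqref{geo}.

\section{Connection to Fisher information}

Suppose that a uniform bit is encoded in two states $\omega\pm\Delta$. After Alice's random flip the states are $\omega\pm\eta\Delta$. Let $\chi(\eta)$ be their Holevo information. In an eigenbasis of $\omega$, and summing over its nonzero eigenvalues $\mu_i$, define
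\be\label{K}
K(\Delta,\omega)=\sum_{i,j}\frac{|\Delta_{ij}|^2}{\ell(\mu_i,\mu_j)},
\ee
where $\ell(\mu,\nu)=(\mu-\nu)/(\ln\mu-\ln\nu)$ and $\ell(\mu,\mu)=\mu$. This is the Kubo--Mori Fisher information. It is the Hessian of the relative entropy, so that $\chi(\eta)=\eta^2K/(2\ln2)+o(\eta^2)$. In particular $K$ cannot increase under a channel. It is also quadratic in $\Delta$ and additive over direct sums. For every $\eta\le1$ it satisfies
\be\label{chi}
\chi(\eta)\le g(\eta)\,K(\Delta,\omega).
\ee

\emph{Proof.} The function $G(s)=\tr(\Delta-s\omega)_+$, where the subscript denotes the positive part, is convex. It equals $-s$ for $s\le-1$ and $0$ for $s\ge1$. Its second derivative is therefore the distribution of a random variable $\xi\in[-1,1]$ with zero mean, and
\be\label{xi}
G(s)=\Ex(\xi-s)_+ .
\ee
(Classical representations of this kind appear in Refs.~\cite{layer}.) Using $Z_+=Z+(-Z)_+$, we get $\tr(\alpha\omega+\beta\Delta)_+=\Ex(\alpha+\beta\xi)_+$ for all real $\alpha,\beta$. Frenkel's formula \cite{frenkel} gives the relative entropy of two states, in nats, as
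\be
\int_1^\infty\Big[\frac{\tr(\rho-t\rho')_+}{t}+\frac{\tr(\rho'-t\rho)_+}{t^2}\Big]dt .
\ee
The relative entropy of $\omega\pm\eta\Delta$ to $\omega$ is thus that of the density $1\pm\eta\xi$ to the density 1. Averaging over the sign gives $\chi(\eta)=\Ex\,g(\eta\xi)$. The limit $\eta\to0$ shows that $K=\Ex\,\xi^2$, and \eqref{chi} follows from \eqref{scale}.

If the system is measured first, $K$ becomes the classical Fisher information of the outcome. By the Braunstein--Caves inequality \cite{BC}, this is at most the expression \eqref{K} for the unmeasured states, with $\ell$ replaced by the arithmetic mean.

\section{Security of one-way QKD}

We can now state the main result. For every qubit source and every $\eta$,
\be\label{main}
I(A:E|y)\le\tfrac12\,g(\eta)\,[1-f(\epsilon)],
\ee
where $f=\find$ for individual attacks and $f=\fcol$ for collective attacks. Consequently
\be\label{key}
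r\ge g\big(\eta(2P_B-1)\big)-\tfrac12\,g(\eta)\,[1-f(\epsilon)].
\ee
For individual attacks both bounds are attained, for all $\eta$ and all $\epsilon\ge0$, by the attack leading to \eqref{attack}.

\emph{Proof.} Let $K_y$ be the Fisher information of Eve's two states conditioned on $a_y$, taken after her measurement if the attack is individual. By \eqref{chi} it is enough to show that
\be\label{sum}
K_0+K_1\le1-f(\epsilon).
\ee
Since $K_y$ and $\epsilon$ are averages over $\lambda$ and $f$ is convex, we may fix $\lambda$. If $m=1$ the four states coincide and there is nothing to prove, so let $m<1$. We treat both classes of attacks together, setting $\varphi(t)=t$ for individual attacks and $\varphi=\psi$ for collective ones.

Fix $y$ and write $\vu=\vu_y$. Conditioned on $a_y$, the source emits $\rho\pm\vu\cdot\sg/2$, where $\rho=(1+\vm\cdot\sg)/2$. Consider Bob's \emph{other} measurement, $N_b=N_{b|1-y}$, with vector $\vn=\vn_{1-y}$. Eve's state does not depend on what Bob measures. We may therefore imagine that he performs this measurement and tells her the result. By the polar decomposition, any instrument realizing $\{N_b\}$ consists of the Kraus operator $\sqrt{N_b}$ followed by a channel. Hence $K_y$ is at most the expression \eqref{K}, with the appropriate mean $\ell$, for the states
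\be\label{luders}
\bigoplus_b\sqrt{N_b}\,\big(\rho\pm\vu\cdot\sg/2\big)\sqrt{N_b}.
\ee

Let $L$ be the symmetric $3\times3$ matrix that multiplies vectors along $\vm$ by $1-m^2$, and vectors orthogonal to $\vm$ by $\sqrt{1-m^2}$. In the eigenbasis of $\rho$ one checks that, for every vector $\ve$,
\be\label{L}
\sqrt\rho\,(\ve\cdot\sg-\ve\cdot\vm)\sqrt\rho=(L\ve)\cdot\sg/2 .
\ee
Put $\vz=L^{-1}\vu$ and $O=\vz\cdot\sg-\vz\cdot\vm$. Then $\sqrt\rho\,O\sqrt\rho=\vu\cdot\sg/2$ and $\tr\rho O^2=u^2/(1-m^2)$. Also put
\be
\omega_b=\sqrt\rho\,N_b\sqrt\rho=q_b(1+\vx_b\cdot\sg)/2 ,
\ee
so that $\sum_b\omega_b=\rho$. By the polar decomposition of $\sqrt{N_b}\sqrt\rho$, block $b$ of \eqref{luders} is unitarily equivalent to $\omega_b\pm\sqrt{\omega_b}\,O\sqrt{\omega_b}$.

The eigenvalues of $\omega_b$ are $\mu_\pm=q_b(1\pm x_b)/2$. For either mean they obey $2\mu_+\mu_-/\ell(\mu_+,\mu_-)=q_b[1-\varphi(x_b^2)]$. The off-diagonal element of $O$ has modulus $|\vz\times\hat\vx_b|$, where $\hat\vx_b$ is the direction of $\vx_b$ (arbitrary if $x_b=0$). Block $b$ therefore contributes $\tr\omega_bO^2-\pi_b\,\varphi(x_b^2)$ to \eqref{K}, where
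\be
\pi_b=q_b|\vz\times\hat\vx_b|^2\le\tr\omega_bO^2 .
\ee
Summing over $b$, we obtain
\be\label{Ky}
K_y\le\frac{u^2}{1-m^2}-\sum_b\pi_b\varphi(x_b^2),\quad
\sum_b\pi_b\le\frac{u^2}{1-m^2}.
\ee

Next we eliminate $\vm$, by showing that
\be\label{dist}
\sum_b\pi_bx_b^2=\sum_bq_b|\vz\times\vx_b|^2\ge|\vu\times\vn|^2 .
\ee
Let $s_b=(-1)^b-(q_0-q_1)$ and
\be
\vd=\sum_bq_bs_b\vx_b=\sum_b(-1)^bq_b(\vx_b-\vm).
\ee
Taking the trace of \eqref{L} against $N_0-N_1$ shows that $\vd=L\vn$. Under the distribution $q_b$, the variable $s_b$ has mean zero and variance at most 1, while $\vx_b$ has mean $\vm$. Bessel's inequality gives
\be\label{bessel}
\sum_bq_b|\vz\times\vx_b|^2\ge|\vz\times\vm|^2+|\vz\times\vd|^2 .
\ee
From the definition of $L$ we have $\vz\cdot\vd=\vu\cdot\vn$, $d\ge(1-m^2)n$ and $(1-m^2)^2z^2=u^2-|\vu\times\vm|^2$. Therefore
\be
|\vz\times\vd|^2=z^2d^2-(\vu\cdot\vn)^2\ge|\vu\times\vn|^2-|\vu\times\vm|^2 .
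\ee
The first term on the right of \eqref{bessel} is $|\vu\times\vm|^2/(1-m^2)$, so \eqref{dist} follows.

Finally we add \eqref{Ky} for $y=0$ and $y=1$. By \eqref{source}, the terms $u_y^2/(1-m^2)$ sum to at most 1, and hence so do the four weights $\pi_b$. The function $\varphi$ is convex and increasing with $\varphi(0)=0$. Jensen's inequality and \eqref{dist} then give
\be
K_0+K_1\le1-\varphi\big(|\vu_0\times\vn_1|^2+|\vu_1\times\vn_0|^2\big).
\ee
This proves \eqref{sum} for $\epsilon\le0$. For $\epsilon>0$ we insert \eqref{geo}, and in the individual case use $3\epsilon-\sqrt2\epsilon^2\ge(1+\sqrt2)\epsilon$. This completes the proof.

\emph{Thresholds.} For $\eta=1$ the bound \eqref{key} reads
\be
r\ge\tfrac12[1+f(\epsilon)]-h(P_B).
\ee
For instance, at $P_B=0.8023$ we have $\fcol\approx0.4354$ and $h\approx0.7173$, so $r>0$. At $P_B=0.8415$, where the rate of Ref.~\cite{PB} vanishes, we certify about $0.28$ bits per round against collective attacks.

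For small enough $\eta$ the bound is positive whenever $2(2P_B-1)^2+f(\epsilon)>1$, that is, $v^2+f>1$. At $v=0.82$ we have $v^2=0.6724$ and $\fcol\approx0.3281$, so a key is obtained, though at a very low rate. Table~\ref{tab} collects the thresholds.

\begin{table}[t]
\caption{Thresholds on $P_B$ from \eqref{key}, with the visibility in parentheses. The first row is exact up to rounding. It is also a lower limit on any improvement of the second row.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Attacks & $\eta=1$ & $\eta\to0$\\ \hline
Individual & 0.7971 (0.840) & 0.7859 (0.809)\\
Collective, sequential & 0.8023 (0.855) & 0.7899 (0.820)
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Sequential coherent attacks.} The rate \eqref{key} with $f=\fcol$ also holds when Eve and Bob's box have quantum memories, possibly entangled with each other. Eve may choose $\lambda$ and her operation adaptively in each round. We require that the emitted qubit depend only on the current $a_0,a_1,\lambda$, and that Bob measure before the next qubit is emitted.

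\emph{Proof.} We use the generalised entropy accumulation theorem \cite{GEAT}, in the following form. Consider channels $R_{i-1}E_{i-1}\to A_iC_iR_iE_i$, $i=1,\dots,n$, with classical $A_i,C_i$, whose output on $E_i$ is given by a channel acting on $E_{i-1}$ alone. Let $F$ be an affine function of the distribution of $C_i$ such that $H(A_iC_i|E_i\tilde E)\ge F$ for every input state, with any reference system $\tilde E$. Condition on an event $\Omega$ determined by $C^n$, on which the frequencies satisfy $F\ge F_0$. Then the smooth min-entropy of $A^nC^n$ given $E_n$ is at least $nF_0-O(\sqrt n)$. The constant depends only on $F$, the alphabets, the smoothing parameter and $P(\Omega)$.

Take $R_i$ to be the memory of Bob's box, and $E_i$ to be Eve's memory together with all values of $y$ and $\lambda$ so far. The condition on the channels holds because Bob's box leaks nothing. Each round is a test with probability $\gamma$, independently of the devices. The variable $C_i$ records whether the round was a test and, if so, whether $b=a_y$. For a given input state and a given $\lambda$, the memories are just an ancilla for Eve's channel. A single round is thus a collective attack, and \eqref{main} gives
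\be
H(A_iC_i|E_i\tilde E)\ge1-\tfrac12g(\eta)[1-\fcol(\epsilon)].
\ee
The right side is convex and nondecreasing in $P_B=P(\text{successful test})/\gamma$. Let $F$ be its tangent at a value $P_0$ slightly below the honest one.

The protocol accepts if there are at most $2\gamma n$ tests and at least $\gamma nP_0$ successful ones. The test data, announced at the end, determine $C^n$. On acceptance they take at most $2^{n[h(2\gamma)+4\gamma]}$ values, so conditioning on them costs at most $n[h(2\gamma)+4\gamma]$ bits. Error correction is designed for the honest devices and verified by hashing. It costs $n[1-g(\eta(2P_B-1))]+o(n)$ bits. Privacy amplification now yields \eqref{key} as $n\to\infty$, followed by $\gamma\to0$ and $P_0\to P_B$.

\section{Additional key measurements}

We now let Bob use further uncharacterized measurements for the key, keeping the same test. Throughout this section the attacks are collective.

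\emph{One key basis.} Let the key bit $A$ be encoded in $\rho_{00}$ and $\rho_{11}$, without preprocessing, and let Bob read it with a third measurement. This is the setting of Ref.~\cite{WP}. For every qubit source with $S\ge2$,
\be\label{vN}
H(A|E)\ge g\big(\sqrt{S^2/4-1}\big).
\ee
This is the formula known from DI QKD \cite{DI}. The rate is therefore one bit per key round at $v=1$, and the threshold drops from $v\approx0.895$ to $v\approx0.857$. The bound is attained by the attack of Refs.~\cite{DI,WP}: the source emits the BB84 states, and Eve maps $\ket a$ to $\ket a\ket{e_a}$ with $\langle e_0|e_1\rangle=x$. Suitable measurements then give $S=2\sqrt{1+x^2}$, while $H(A|E)=g(x)$.

\emph{Proof.} By \eqref{g}, the right side of \eqref{vN}, set to zero for $S<2$, is convex and nondecreasing in $S$. We may therefore fix $\lambda$, after including in it a decomposition of the preparations into pure states. We also take Eve's channel to be an isometry and Bob's test observables $B_0,B_1$ to be projective. As in Ref.~\cite{WP}, Jordan's lemma splits Bob's space into invariant blocks, which we pad to dimension two. We give the block label $k$ to Eve.

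Let $V_k$ be the component of the isometry in block $k$, and let $p_k=\tr V_k^\dagger V_k/2$. Apply $V_k$ to half of a maximally entangled pair, discard $E$ and normalize. Call the resulting two-qubit state $\tau_k$ and its concurrence $C_k$. Then $S=\sum_kp_kS_k$, where $S_k$ is the mean in $\tau_k$ of
\be
\sum_\pm[(\vu_0\pm\vu_1)\cdot\sg]^T\otimes(B_0\pm B_1).
\ee
With $\alpha=|\vu_0+\vu_1|$ and $x_k=\alpha C_k$, we first show that
\be\label{Sk}
S_k\le2\sqrt{1+x_k^2},
\ee
adapting Ref.~\cite{VW}. If $B_0$ and $B_1$ commute on the block, then $S_k\le2$. Otherwise $B_0+B_1=2\cos\theta\,\ve\cdot\sg$ and $B_0-B_1=2\sin\theta\,\ve'\cdot\sg$ with $\ve,\ve'$ orthonormal. The state $\tau_k$ is a mixture of pure states that all have concurrence $C_k$ \cite{wootters}. The correlation matrix $T$ of each has singular values $1,C_k,C_k$, so $|T\ve|^2+|T\ve'|^2\le1+C_k^2$ and $|T\ve'|\le1$. Each therefore gives at most $2(\alpha^2|T\ve|^2+|T\ve'|^2)^{1/2}\le2(1+x_k^2)^{1/2}$.

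Write the key states as $\ket{\phi_a}=\cos\vartheta\ket0+(-1)^a\sin\vartheta\ket1$, so that $\alpha=\sin2\vartheta$. Put $c=\cos2\vartheta$, and let $p_k(1\pm t_k)$ be the diagonal entries of $V_k^\dagger V_k$. In key rounds, block $k$ occurs with probability $q_k=p_k(1+ct_k)$. The mismatch between $q_k$ and $p_k$ is what prevents a direct use of the DI proof.

Let $F_k$ be the fidelity $\|\sqrt{\sigma_0}\sqrt{\sigma_1}\|_1$ of Eve's unnormalized marginals $\sigma_a$ of $V_k\ket{\phi_a}$. Some rank-one measurement on $E$ attains it \cite{FC}. Thus $F_k=\sum_e\|J_e\phi_0\|\,\|J_e\phi_1\|$, where the $J_e=\bra eV_k$ are $2\times2$ matrices. The Gram determinant gives
\be
\|J\phi_0\|^2\|J\phi_1\|^2=\alpha^2|\det J|^2+|\bra{\phi_0}J^\dagger J\ket{\phi_1}|^2 .
\ee
The $J_e$ decompose $\tau_k$ into pure states of average concurrence $\sum_e|\det J_e|/p_k$, which is at least $C_k$. Moreover $\operatorname{Re}\bra{\phi_0}V_k^\dagger V_k\ket{\phi_1}=p_k(c+t_k)$. By the triangle inequality,
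\be\label{Fk}
F_k\ge p_k\sqrt{x_k^2+(c+t_k)^2}.
\ee

A bit with subnormalized conditional states $\sigma_0',\sigma_1'$ of total trace one has $H(A|E)\ge g(2\|\sqrt{\sigma_0'}\sqrt{\sigma_1'}\|_1)$ \cite{woodhead}. Hence $H(A|E)\ge\sum_kq_k\,g(F_k/q_k)$. We claim that each term is at least $p_k\,g(x_k)$. If $ct_k\le0$, then $q_k\le p_k$, and the claim follows from $F_k\ge p_kx_k$, the convexity of $g$ and $g(0)=0$. If $ct_k>0$, then $q_k\ge p_k$, and \eqref{Fk} gives
\be
(F_k/p_k)^2\ge x_k^2+4ct_k\ge x_k^2(1+ct_k)^2 .
\ee
So $F_k/q_k\ge x_k$, and the claim holds again. Thus $H(A|E)\ge\sum_kp_k\,g(x_k)$, and \eqref{vN} follows from \eqref{Sk} and convexity.

\emph{Two key bases, without a dimension bound.} We now adopt the assumption of Ref.~\cite{mishra}. The pair $a=(a_0,a_1)$ can be guessed with probability at most $1/2$ from the signal together with any system correlated or entangled with the source. By semidefinite duality there is then a state $\tau$ such that the four joint states of Bob and Eve obey $\rho_a\le2\tau$ \cite{mishra}.

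We use the four-measurement protocol of Ref.~\cite{mishra}, adding noisy preprocessing. Alice announces $j=a_0\oplus a_1$, and her key bit is the noisy version of $a_0$. Bob has one key measurement for each $j$, and rounds in which he chose the matching one are kept. If their error rate before the flips is $Q$, the rate per kept round obeys
\be\label{leak}
r\ge g\big(\eta(1-2Q)\big)-g(\eta)\,[1-\fcol(\epsilon)+\delta],
\ee
where $\delta=(3-2\sqrt2)/4<0.043$. The honest devices have $1-2Q=v$. At $v=0.83$ we have $\fcol>0.355$, so the bracket is below $0.688<v^2$. The rate is then positive for small $\eta$.

\emph{Proof.} Let $\tau_E$ be Eve's marginal of $\tau$, and $\tau_E+D_a$ her marginal of $\rho_a$. We first show that
\be\label{virtual}
\tfrac14\sum_aK(D_a,\tau_E)\le1-\fcol(\epsilon).
\ee
Choose a label $a$ of even parity and a label $a'$ of odd parity. Replace the other even state by $2\tau-\rho_a$ and the other odd state by $2\tau-\rho_{a'}$. The four virtual sources obtained in this way have violations that average to $\epsilon$. For each of them, the parallelogram law gives $K_0+K_1=\frac12[K(D_a,\tau_E)+K(D_{a'},\tau_E)]$. So \eqref{virtual} follows by convexity once \eqref{sum} is established for virtual sources.

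For this we use the reduction to qubits of Ref.~\cite{DI}. A virtual source can be realized by two binary projective measurements on a purification of $\tau$. Split them into qubit blocks, with observables in the $xz$ plane, and give the block label to Eve. With probability $1/2$, apply the Pauli operator normal to this plane to Alice's qubit, flip Bob's outcomes, and tell Eve. This only changes the sign of $\Delta$ in \eqref{K}, so $\epsilon$ and $K_y$ are unaffected. Alice's outcomes are now uniform within each block. Once Eve is given a purification of the block, Alice's measurements prepare four states in a two-dimensional subspace. None of these steps decreases $K_y$, so \eqref{sum} applies.

Now fix $j$, and let $\tau_E+D$ and $\tau_E+D'$ be Eve's two states. Their average need not be $\tau_E$. Let $K^{(j)}$ be their Fisher information. Let $\xi$ and $\xi'$ be the variables \eqref{xi} for $(D,\tau_E)$ and $(D',\tau_E)$. Realize them as functions on $[0,1]$, with $\xi$ nonincreasing and $\xi'$ nondecreasing. For any operator $0\le T\le1$ with $\tr T\tau_E=t$,
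\be
\tr TD\le\min_s\,[st+\Ex(\xi-s)_+]=\int_0^t\xi ,
\ee
and likewise $\tr TD'\ge\int_0^t\xi'$. The function $G$ of Eve's two states is
\be
G(s)=\tfrac12\max_T\tr T\big[(1-s)D-(1+s)D'-2s\tau_E\big].
\ee
For $|s|\le1$ it is therefore at most the function $G$ of the classical densities $1+\xi$ and $1+\xi'$. Equation \eqref{xi} implies $K=2\int_{-1}^1G(s)\,ds-1$. It follows that
\be
K^{(j)}\le\int_0^1\frac{\zeta^2}{1+\nu},\qquad
\nu=\frac{\xi+\xi'}2,\quad\zeta=\frac{\xi-\xi'}2 .
\ee

The integrand, taken as zero where $\nu=-1$, obeys
\be\label{point}
\frac{\zeta^2}{1+\nu}\le\zeta^2+\nu^2-(\sqrt2-1)\nu+\delta .
\ee
For $\nu\ge0$ this holds because the last three terms form a square. For $\nu<0$, the bound $|\zeta|\le1+\nu$ gives $\zeta^2/(1+\nu)-\zeta^2\le-\nu-\nu^2$. The claim then reduces to $2\nu^2+(2-\sqrt2)\nu+\delta\ge0$, and this is again a square. Since $\nu$ has zero mean, integrating \eqref{point} yields
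\be
K^{(j)}\le\tfrac12[K(D,\tau_E)+K(D',\tau_E)]+\delta .
\ee
Averaging over $j$ and using \eqref{virtual} and \eqref{chi}, we obtain \eqref{leak}.

\section{Discussion}

The protocol of Paw{\l}owski and Brunner tolerates about five times more noise than its first analysis indicated, and against stronger attacks. The admissible value of $1-v$ rises from $3.4\%$ to $18\%$, with no change to the quantum part of the protocol.

We have not shown that the bound for collective attacks is tight. The true thresholds lie between the two rows of Table~\ref{tab}. Nor do we know whether the term $\delta$ in \eqref{leak} is needed. Our rates are asymptotic, and the result on coherent attacks requires sequential rounds and a source with no memory of earlier inputs.

Ref.~\cite{PB} asked whether every violation of a dimension witness offers security. For the post-processing considered here the answer is no, since the attack leading to \eqref{attack} excludes the whole range $3/4<P_B\le P_*$. Whether two-way post-processing can extract a key throughout this range remains open.

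\end{document}
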